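\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{proof}[1]{\begin{trivlist}\item[]{\em Proof of #1:}}{\hfill$\Box$\end{trivlist}}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\II}{\mathrm{II}}

\title{The torsion function of an arbitrary convex domain near its maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every bounded convex planar domain we determine, up to absolute constants, the Hessian of the torsion function on a disc of fixed size around its maximum. The answer is an explicit integral of the slope of the boundary, which also locates the maximum to within a multiple of the inner radius. Two-sided bounds of this kind were obtained by Beck under an additional hypothesis on the domain. We then treat all dimensions. The Hessian is comparable to its value at the maximum on a ball whose radius has the optimal order in the dimension. For smooth convex domains, this value is determined by a boundary integral with non-negative integrand to within a factor of two, and this factor is optimal.
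\end{abstract}

\section{Introduction}

Let $\Om\subset\R^n$, $n\geq2$, be a bounded convex domain, and let $v$ be its torsion function,
\begin{align*}
\Delta v=-1\ \text{ in }\Om,\qquad v=0\ \text{ on }\pa\Om.
\end{align*}
The function $v^{1/2}$ is concave, by Makar-Limanov \cite{ML} for $n=2$ and Kennington \cite{Ke} in general. As $v$ is real analytic, it follows that $v$ attains its maximum $v^*$ at a single point $z^*$. We ask how the shape of $\Om$ determines $D^2v$ near $z^*$, and hence the shape of the small level sets. We write $c$, $C$ for positive absolute constants, which may change from line to line, and $A\asymp B$ for $cB\leq A\leq CB$.

We begin in the plane, with the normalisation used by Beck \cite{Be}:
\begin{align}\label{eqn:normal}
\Om=\{(x,y):a<x<b,\ f_1(x)<y<f_2(x)\},\qquad 0\leq f_1\leq f_2\leq1,\qquad \max_{[a,b]}h=h(\bar x)=1.
\end{align}
Here $f_1$ is convex, $f_2$ is concave, both are continuous on $[a,b]$, and $h=f_2-f_1$. We call $\Om$ \emph{normalised} if \eqref{eqn:normal} holds and its inner radius exceeds $\frac14$. Every bounded convex planar domain is similar to a normalised one: make its least width vertical and equal to $1$, in which case the inner radius is at least $\frac13$. Our planar results are stated in terms of the following quantities.

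\begin{defn}\label{defn:E}
Extend $h$ by zero to $\R$, and write its distributional derivative as $\mu_--\mu_+$, where $\mu_-$ and $\mu_+$ are probability measures on $[a,\bar x]$ and $[\bar x,b]$ respectively. Set
\begin{align*}
E_\pm(x)=\int e^{-\pi|x-t|}\ud\mu_\pm(t),\qquad E(x)=E_+(x)+E_-(x)=\int e^{-\pi|x-t|}\,|\mathrm dh|(t),\qquad \delta=\min_{[a,b]}E.
\end{align*}
\end{defn}

\subsection{Approximation by the torsion function of a strip}

Let $v_1(x,y)=\frac12(y-f_1(x))(f_2(x)-y)$. Theorem 1.1 of \cite{Be} states that where $h(x)\geq\frac12$, and at vertical distance at least $c^*$ from the boundary, $|v-v_1|$ and $|\pa_xv|$ are at most
\begin{align}\label{eqn:Beck}
C_1e^{-c_1r}+C_1\sup_{|t-x|\leq 3r/4}e^{-c_1|t-x|}|h(t)-h(x)|,\qquad r=\min\{x-a,b-x\},
\end{align}
with $c_1$ and $C_1$ depending on $c^*$. This holds in a stronger form.

\begin{thm}\label{thm:approx}
Let $\Om$ be normalised. At every $(x,y)\in\Om$ with $h(x)>\frac13$,
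\begin{align*}
|v(x,y)-v_1(x,y)|+|\pa_xv(x,y)|\leq CE(x).
\end{align*}
\end{thm}

Since $h$ first increases and then decreases, $E(x)$ is bounded by a multiple of \eqref{eqn:Beck} for any $c_1\leq\frac34\pi$. Theorem \ref{thm:approx} is uniform up to the boundary, and the rectangle shows that the rate $\pi$ cannot be increased.

\subsection{The Hessian in a planar domain}

For every bounded convex planar domain, Steinerberger \cite[Theorem 1]{St1} proved that the smaller eigenvalue $\lambda$ of $-D^2v(z^*)$ satisfies
\begin{align}\label{eqn:St}
\lambda\geq c\exp\left(-C\,\mathrm{diam}(\Om)/\mathrm{inrad}(\Om)\right).
\end{align}
This describes the worst case, and it fails for simply connected domains without convexity \cite{LLW}. Matching upper and lower bounds for an individual domain are given in Theorem 1.2 of \cite{Be}, under a hypothesis called Property 1. It requires that $h$ fall to a value $1-2\beta$, with $\beta>0$ small, within a distance $M$ on both sides of $\bar x$, and that \eqref{eqn:Beck} be at most $\beta/100$ in between. The conclusion is that $-\pa_e^2v$ is comparable to $\max\{e_2^2,\beta\}$ near $z^*$, with the constants and the neighbourhood depending on $M$. Our main theorem needs no hypothesis on the domain, and its constants are absolute.

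\begin{thm}\label{thm:plane}
Let $\Om$ be normalised, and let $z^*=(x^*,y^*)$. For every unit vector $e=(e_1,e_2)$,
\begin{align*}
c\max\{e_2^2,\delta\}\leq-\pa_e^2v(z)\leq C\max\{e_2^2,\delta\}\qquad\text{for all }z\in B_{1/30}(z^*).
\end{align*}
Moreover, the equation $E_+(x_0)=E_-(x_0)$ has a solution in $[a,b]$, and every such solution satisfies
\begin{align*}
|x^*-x_0|\leq C,\qquad E(x_0)\asymp\delta.
\end{align*}
\end{thm}

Thus $\lambda$ is comparable to the least value of the error term in Theorem \ref{thm:approx}. By Taylor's theorem, for $0<\eta\leq c\delta$ the set $\{v\geq v^*-\eta\}$ is comparable to an ellipse with horizontal semi-axis $\sqrt{\eta/\delta}$ and vertical semi-axis $\sqrt\eta$. The bound on $x^*$ is an analogue of the result of Grieser and Jerison \cite{GJ} locating the maximum of the first Dirichlet eigenfunction.

\begin{rem}\label{rem:examples}
Let $N=b-a$ be large.
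\begin{itemize}
\item For the ellipse, $\delta\asymp N^{-2}$. For the rectangle, $\mu_\pm$ are point masses and $\delta=2e^{-\pi N/2}$.
\item For the right triangle $h(x)=1-x/N$ on $[0,N]$, we have $E_-(x)=e^{-\pi x}$ and $E_+(x)\asymp N^{-1}$. So $\delta\asymp N^{-1}$ and $x^*=\pi^{-1}\log N+O(1)$. This is consistent with the expansion for thin circular sectors in \cite{HLWX}.
\item For $h(x)=1-(\cosh\pi x-1)/(\cosh\frac12\pi N-1)$ on $[-\frac12N,\frac12N]$, we have $\delta\asymp Ne^{-\pi N/2}$. Here all unit intervals contribute comparable amounts to $E(0)$, so the whole boundary affects the order of $\lambda$.
\end{itemize}
Neither the rectangle nor the right triangle has Property 1.
\end{rem}

\subsection{The Hessian in any dimension}

Now let $n\geq2$ and $d=\mathrm{dist}(z^*,\pa\Om)$. By \eqref{eqn:d} below, $d$ is at least $n^{-1/2}$ times the inner radius.

\begin{thm}\label{thm:Harnack}
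Let $\Om\subset\R^n$ be any bounded convex domain. Then $D^2v$ is negative definite in $B_{d/(n+1)}(z^*)$, and for every unit vector $e$,
\begin{align*}
\frac14\leq\frac{\pa_e^2v(z)}{\pa_e^2v(z^*)}\leq3\qquad\text{for }|z-z^*|\leq\frac d{2n+1}.
\end{align*}
\end{thm}

It remains to determine $D^2v(z^*)$. On a cylinder $(-N,N)\times D$, separation of variables shows that its smallest eigenvalue in absolute value decays like $e^{-\sqrt{\lambda_1(D)}N}$, where $\lambda_1(D)$ is the first Dirichlet eigenvalue of $D$. A two-sided estimate for $n\geq3$ must therefore encode $\lambda_1(D)$ exactly. For this reason we replace the explicit weight $e^{-\pi|x-t|}$ by weights built from the Poisson kernel.

Suppose that $\pa\Om$ is smooth, with outer unit normal $\nu$, second fundamental form $\II\geq0$ and surface measure $\mathrm dS$. Let $P(z,w)$ be the Poisson kernel, let $\mathrm d\omega^z=P(z,\cdot)\ud S$ be harmonic measure, and let $\omega=\omega^{z^*}$. For distinct $z,w\in\pa\Om$, define the positive weights
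\begin{align*}
H(w)=(w-z^*)\cdot\nu(w),\qquad g(w)=\int_\Om P(z',w)\ud z'=|\nabla v(w)|,\qquad K(z,w)=\lim_{r\downarrow0}\frac{P(z-r\nu(z),w)}r.
\end{align*}
Given a vector $e$, decompose it at $z\in\pa\Om$ as
\begin{align*}
e=X(z)+\zeta(z)(z-z^*),\qquad\zeta(z)=\frac{e\cdot\nu(z)}{H(z)},
\end{align*}
so that $X(z)$ is tangent to $\pa\Om$. We define the quadratic form
\begin{align*}
Q(e)=\int_{\pa\Om}g\,\II(X,X)\ud\omega+\int_{\pa\Om}\int_{\pa\Om}\big(\zeta(z)-\zeta(w)\big)^2H(z)H(w)g(w)K(z,w)\ud S(w)\ud\omega(z).
\end{align*}

\begin{thm}\label{thm:Q}
Let $\Om\subset\R^n$ be a bounded convex domain with smooth boundary. For every unit vector $e$,
\begin{align*}
\tfrac12Q(e)\leq-\pa_e^2v(z^*)\leq Q(e).
\end{align*}
In each dimension $n\geq2$, neither constant can be improved.
\end{thm}

Both integrands in $Q$ are non-negative and the weights do not depend on $e$. So it suffices to know the weights up to constant factors in order to know the Hessian up to constant factors in every direction. For a non-smooth convex domain, the same inequalities hold with $Q(e)$ replaced by its upper limit along any sequence of smooth convex domains converging to $\Om$.

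In higher dimensions, non-degeneracy of the maximum follows from the constant rank theorem of Korevaar and Lewis \cite{KL}. Ma, Shi and Ye \cite{MSY} give one-sided convexity estimates for domains with positively curved boundary, and Sz\'ekelyhidi and Weinkove \cite{SW} prove weak Harnack inequalities for the Hessian eigenvalues of convex solutions of elliptic equations. Theorems \ref{thm:Harnack} and \ref{thm:Q} control the whole quadratic form from both sides, and need no lower bound on the curvature.

We prove Theorems \ref{thm:Harnack} and \ref{thm:Q} in Section \ref{sec:rays}. In Section \ref{sec:first} we bound $\pa_xv$ from above and below and prove Theorem \ref{thm:approx}. Section \ref{sec:plane} contains the proof of Theorem \ref{thm:plane}.

\section{The average of the Hessian along rays}\label{sec:rays}

In this section $z^*=0$. Besides the concavity of $v^{1/2}$, we use the following gradient bound. It is proved for smooth convex domains, and extends to all convex domains by approximation.

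\begin{prop}[Payne \cite{Pa}; see \cite{Sp} for general $n$]\label{prop:Payne}
In a bounded convex domain, $|\nabla v|^2\leq2(v^*-v)$.
\end{prop}

In other words, $\sqrt{2(v^*-v)}$ is $1$-Lipschitz. Comparing $v$ with the torsion function of an inscribed ball, we obtain
\begin{align}\label{eqn:d}
d\geq\sqrt{2v^*}\geq n^{-1/2}\,\mathrm{inrad}(\Om).
\end{align}

The harmonic function $-\pa_e^2v$ can change sign. In \cite{Be} a constant is added to it before applying the Harnack inequality, and Property 1 is used to show that this constant is small. We average along rays instead, which produces a harmonic function that is positive in all of $\Om$.

\begin{prop}\label{prop:rays}
For a unit vector $e$, let
\begin{align*}
M_e(z)=-\int_0^1(\pa_e^2v)(tz)\ud t.
\end{align*}
Then $M_e$ is a positive harmonic function in $\Om$. For $z\neq0$ we have $z\cdot\nabla v(z)<0$ and
\begin{align}\label{eqn:rays}
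M_e(z)\geq\frac{(\pa_ev(z))^2}{-z\cdot\nabla v(z)}.
\end{align}
\end{prop}

\begin{proof}{Proposition \ref{prop:rays}}
The function $M_e$ is an average of harmonic functions, so it is harmonic. Let $u=v^{1/2}$. By concavity, $-z\cdot\nabla u(z)\geq u(0)-u(z)$. Hence, for $z\neq0$,
\begin{align}\label{eqn:radial}
-z\cdot\nabla v(z)\geq2u(z)\big(u(0)-u(z)\big)\geq\frac{u(z)}{u(0)}\big(v^*-v(z)\big)>0.
\end{align}
Fix $z\neq0$, and for $0<t\leq1$ set
\begin{align*}
F(t)=\frac{(\pa_ev(tz))^2}{-z\cdot\nabla v(tz)},\qquad Y(t)=e-\frac{\pa_ev(tz)}{z\cdot\nabla v(tz)}\,z.
\end{align*}
Proposition \ref{prop:Payne} and \eqref{eqn:radial}, applied at $tz$, give $0\leq F(t)\leq2t\,u(0)/u(tz)$. So $F(t)\to0$ as $t\to0$. With all derivatives of $v$ evaluated at $tz$,
\begin{align*}
F'(t)=-2\frac{\pa_ev}{z\cdot\nabla v}D^2v(e,z)+\left(\frac{\pa_ev}{z\cdot\nabla v}\right)^2D^2v(z,z)=D^2v(Y,Y)-\pa_e^2v.
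\end{align*}
Since $Y\cdot\nabla v=0$, we have $D^2v(Y,Y)=2uD^2u(Y,Y)\leq0$. Integrating over $(0,1)$ gives $F(1)\leq M_e(z)$, which is \eqref{eqn:rays}. Finally, $\pa_ev$ does not vanish identically, so $M_e>0$ by the strong maximum principle.
\end{proof}

\begin{proof}{Theorem \ref{thm:Harnack}}
Differentiating $rM_e(rz)=-\int_0^r(\pa_e^2v)(tz)\ud t$ at $r=1$ gives
\begin{align*}
-\pa_e^2v(z)=M_e(z)+z\cdot\nabla M_e(z).
\end{align*}
For $|z|<d$ put $\kappa=n|z|/(d-|z|)$. The gradient estimate for positive harmonic functions gives $|\nabla M_e(z)|\leq nM_e(z)/(d-|z|)$. Therefore $|z\cdot\nabla M_e(z)|\leq\kappa M_e(z)$, and integrating along the segment from $0$ to $z$ gives $|\log(M_e(z)/M_e(0))|\leq\kappa$. Since $M_e(0)=-\pa_e^2v(0)>0$, we obtain for $\kappa<1$
\begin{align*}
(1-\kappa)e^{-\kappa}\leq\frac{\pa_e^2v(z)}{\pa_e^2v(0)}\leq(1+\kappa)e^{\kappa}.
\end{align*}
We have $\kappa<1$ for $|z|<d/(n+1)$, and $\kappa\leq\frac12$ for $|z|\leq d/(2n+1)$. Both statements follow.
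\end{proof}

\begin{rem}
The order $d/n$ of the radius in the two-sided bound is optimal. Let $D$ be the unit ball of $\R^{n-1}$ and $\Om=(-N,N)\times D$, so that $d=1$. If $e$ is the direction of the axis, then $\pa_e^2v(te)/\pa_e^2v(0)\to\cosh(\sqrt{\lambda_1(D)}\,t)$ as $N\to\infty$, and $\sqrt{\lambda_1(D)}\asymp n$.
\end{rem}

For Theorem \ref{thm:Q} we write $\pa_e^2v(0)$ as the integral of its boundary values against $\omega$, as in \cite{St2}, and then rearrange the integrand. The resulting form is of the kind that appears in second variation formulae in Brunn--Minkowski theory. See \cite{Co} and \cite{KM} for the volume, and \cite{FHZ} for the torsional rigidity.

\begin{lem}\label{lem:identity}
If $\pa\Om$ is smooth, then
\begin{align*}
Q(e)=-\pa_e^2v(0)+\int_{\pa\Om}g\,\frac{(e\cdot\nu)^2}H\ud\omega.
\end{align*}
\end{lem}

\begin{proof}{Lemma \ref{lem:identity}}
The function $\phi=2v-z\cdot\nabla v$ is harmonic. On $\pa\Om$ we have $\nabla v=-g\nu$, and so $\phi=gH>0$. Thus $\phi>0$ on $\overline\Om$, and the formula $\zeta=-\pa_ev/\phi$ extends $\zeta$ smoothly to $\overline\Om$. Let $s=\phi\zeta^2=(\pa_ev)^2/\phi$, which equals $g(e\cdot\nu)^2/H$ on $\pa\Om$. We compute
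\begin{align*}
z\cdot\nabla s=-2\zeta D^2v(e,z)-\zeta^2z\cdot\nabla\phi,\qquad z\cdot\nabla\phi=z\cdot\nabla v-D^2v(z,z).
\end{align*}
On $\pa\Om$ we have $z\cdot\nabla v=-\phi$, so that $z\cdot\nabla s=D^2v(X,X)-\pa_e^2v+s$, where $X=e-\zeta z$. As $X$ is tangent to $\pa\Om$, we also have $D^2v(X,X)=-g\,\II(X,X)$. Integrating against $\omega$, and using that $\pa_e^2v$ is harmonic, gives
\begin{align}\label{eqn:identity}
-\pa_e^2v(0)+\int s\ud\omega=\int g\,\II(X,X)\ud\omega+\int z\cdot\nabla s\ud\omega.
\end{align}

It remains to identify the last term. For a smooth function $f$ on $\overline\Om$, write $\tilde f$ for the harmonic function with the same boundary values. Then $z\cdot\nabla\tilde s$ is harmonic and vanishes at $0$, while $s-\tilde s$ vanishes on $\pa\Om$. Hence
\begin{align*}
\int z\cdot\nabla s\ud\omega=\int z\cdot\nabla(s-\tilde s)\ud\omega=\int H\,\pa_\nu(s-\tilde s)\ud\omega.
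\end{align*}
Fix $z\in\pa\Om$, and let $f=\phi\,(\zeta-\zeta(z))^2$. The difference $f-s=2\zeta(z)\pa_ev+\zeta(z)^2\phi$ is harmonic, so $s-\tilde s=f-\tilde f$. Since $f$ and $\nabla f$ vanish at $z$,
\begin{align*}
\pa_\nu(s-\tilde s)(z)=\lim_{r\downarrow0}\frac{\tilde f(z-r\nu(z))}r=\int_{\pa\Om}K(z,w)g(w)H(w)\big(\zeta(w)-\zeta(z)\big)^2\ud S(w).
\end{align*}
Here dominated convergence applies, because $f(w)=O(|w-z|^2)$ and, in a smooth domain, $P(z-r\nu(z),w)=O(r|w-z|^{-n})$. Substituting into \eqref{eqn:identity} proves the lemma.
\end{proof}

\begin{proof}{Theorem \ref{thm:Q}}
The function $M_e$ is continuous on $\overline\Om$, and on $\pa\Om$ the inequality \eqref{eqn:rays} reads $M_e\geq g(e\cdot\nu)^2/H$. Therefore
\begin{align*}
0\leq\int g\,\frac{(e\cdot\nu)^2}H\ud\omega\leq\int M_e\ud\omega=M_e(0)=-\pa_e^2v(0).
\end{align*}
With Lemma \ref{lem:identity}, this gives both inequalities.

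For sharpness, take $\alpha_1,\dots,\alpha_n>0$ with sum $1$, and the ellipsoid with torsion function $v=\frac12(1-\sum\alpha_iz_i^2)$. Let $e$ be the first coordinate direction. Then $\phi=1$ and $s=\alpha_1^2z_1^2$. Since $z_1^2+2v$ is harmonic, $\int z_1^2\ud\omega=1$. Thus $Q(e)=\alpha_1+\alpha_1^2$ and $-\pa_e^2v(0)=\alpha_1$, and their ratio takes every value in $(1,2)$.
\end{proof}

\section{The horizontal derivative in a planar domain}\label{sec:first}

From now on $\Om$ is a normalised planar domain. The functions $f_1$ and $1-f_2$ are convex and non-negative, vanish at $\bar x$, and have sum $1-h$. In particular $|h'|=|f_1'|+|f_2'|$. The maximum principle gives $v\leq\frac12y(1-y)$. Together with Proposition \ref{prop:Payne} and \eqref{eqn:d}, this shows that
\begin{align}\label{eqn:basic}
\tfrac1{64}\leq v^*\leq\tfrac18,\qquad|\nabla v|\leq\tfrac12,\qquad d>\tfrac16,\qquad\tfrac1{32}\leq y^*\leq\tfrac{31}{32}.
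\end{align}
Directly from Definition \ref{defn:E}, we have $\delta\leq2$, and for all real $x$, $x'$,
\begin{align}\label{eqn:Lip}
E_\pm(x')\leq e^{\pi|x-x'|}E_\pm(x),\qquad|h(x')-h(x)|\leq e^{\pi|x-x'|}E(x).
\end{align}
On $(-\infty,b)$ the measure $\mu_+$ has a non-decreasing density $q$, equal to $0$ to the left of $\bar x$ and to $-h'$ to the right. Reflection in a vertical line exchanges the roles of $+$ and $-$.

\begin{lem}\label{lem:E}
Let $R=E_+/E_-$.
\begin{itemize}
\item[(i)] If $x\leq x'\leq b$, then $E_+(x)\leq CE_+(x')$. If $a\leq x\leq x'$, then $E_-(x')\leq CE_-(x)$.
\item[(ii)] If $a\leq x\leq x'\leq b$, then $R(x')\geq ce^{\pi(x'-x)}R(x)$.
\item[(iii)] There is a point $x_0\in[a,b]$ with $R(x_0)=1$. At every such point, $E_\pm(x_0)\asymp\delta$ and $1-h(x_0)\leq C\delta\log(4/\delta)$.
\end{itemize}
\end{lem}

\begin{proof}{Lemma \ref{lem:E}}
(i) If $x'\leq b-1$, then $q(x')\leq\mu_+([x',x'+1])\leq e^\pi E_+(x')$. Splitting the integral at $x'$ gives
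\begin{align*}
E_+(x)\leq\tfrac2\pi q(x')+E_+(x')\leq CE_+(x').
\end{align*}
If $x'>b-1$, we apply this to $x-1$ and $x'-1$ and use \eqref{eqn:Lip}. The statement for $E_-$ follows by reflection.

(ii) On $[\bar x,b]$, $E_-$ is a constant multiple of $e^{-\pi x}$, and on $[a,\bar x]$, $E_+$ is a constant multiple of $e^{\pi x}$. So (i) gives the claim on each of these intervals, and hence on their union.

(iii) We have $E_+(a)\leq e^{-\pi(\bar x-a)}\leq E_-(a)$, so $R(a)\leq1$. Likewise $R(b)\geq1$, so $x_0$ exists. By (i), $E\geq cE_+(x_0)$ on $[x_0,b]$ and $E\geq cE_-(x_0)$ on $[a,x_0]$. Hence $\frac12\delta\leq E_\pm(x_0)\leq C\delta$. For the last claim we may assume that $x_0\geq\bar x$. Then $\frac12\delta\leq E_-(x_0)\leq e^{-\pi(x_0-\bar x)}$, so $[\bar x,x_0]$ is covered by $C\log(4/\delta)$ unit intervals lying in $(-\infty,x_0]$. By (i), each has $\mu_+$-measure at most $C\delta$. Since $1-h(x_0)\leq\mu_+([\bar x,x_0])$, the claim follows.
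\end{proof}

By Theorem \ref{thm:Harnack}, \eqref{eqn:basic} and Lemma \ref{lem:E}, Theorem \ref{thm:plane} will follow once we show that
\begin{align}\label{eqn:goal}
E_+(x^*)\asymp E_-(x^*),\qquad-\pa_e^2v(z^*)\asymp\max\{e_2^2,\delta\}.
\end{align}

It suffices to prove \eqref{eqn:goal} and Theorem \ref{thm:approx} when $\pa\Om$ is smooth and positively curved. To see this, take the convex hull of $\Om$ and the points $(\bar x,-\eps)$, $(\bar x,1+\eps)$, and approximate it closely by a smooth positively curved domain. The lowest and highest points of that domain are near the two added points. An affine map close to the identity, sending horizontal lines to horizontal lines, moves them to $(\bar x,0)$ and $(\bar x,1)$. This produces smooth, positively curved, normalised domains converging to $\Om$. Their height functions converge to $h$ away from $a$ and $b$, so the measures $\mu_\pm$ converge weakly, $E_\pm$ converge uniformly, and $\delta$ converges. The torsion functions converge uniformly and in $C^2_{\mathrm{loc}}(\Om)$, and their maximum points converge to $z^*$.

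We therefore assume for the rest of the paper that $\pa\Om$ is smooth and positively curved. We write $t$ for the first coordinate of a boundary point $w$, and $\nu=(\nu_1,\nu_2)$. Then $\mu_\pm$ is the image of $(\nu_1)_\pm\ud S$ under $w\mapsto t$, where $(\nu_1)_\pm=\max\{\pm\nu_1,0\}$. The function $\pa_xv$ is harmonic with boundary values $-g\nu_1$, so
\begin{align}\label{eqn:p}
\pa_xv=p_--p_+,\qquad p_\pm(z)=\int_{\pa\Om}g\,(\nu_1)_\pm\ud\omega^z.
\end{align}

Let $G$ be the positive Green's function of $\Om$. It is bounded above by that of the strip $\R\times(0,1)$, which for $z=(x,y)$ and $z'=(x',y')$ is
\begin{align*}
G_0(z,z')=\frac1{4\pi}\log\left(1+\frac{2\sin\pi y\,\sin\pi y'}{\cosh\pi(x-x')-\cos\pi(y-y')}\right).
\end{align*}
From this formula,
\begin{align}\label{eqn:strip}
G_0(z,z')\asymp e^{-\pi|x-x'|}\sin\pi y\,\sin\pi y'\qquad\text{for }|z-z'|\geq\tfrac1{200}.
\end{align}

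\begin{lem}\label{lem:kernel}
Let $z=(x,y)\in\Om$.
\begin{itemize}
\item[(i)] If $w\in\pa\Om$ and $|z-w|\geq\frac1{100}$, then $P(z,w)\leq Ce^{-\pi|x-t|}$. In particular, $p_\pm(z)\leq CE_\pm(x)$ if $B_{1/100}(z)\subset\Om$.
\item[(ii)] Suppose that $B_{1/6}(z')\subset\Om$, and that $\Gamma\subset\pa\Om\cap B_A(z')$ is an arc of length at least $1/A$. Then $g\geq cP(z',\cdot)$ on $\pa\Om$, and $\omega^{z'}(\Gamma)\geq c(A)$. If also $|z-z'|\geq1$, then
\begin{align*}
\int_\Gamma g\ud\omega^z\geq c(A)\,G(z,z').
\end{align*}
\end{itemize}
Here $c(A)>0$ depends only on $A$.
\end{lem}

\begin{proof}{Lemma \ref{lem:kernel}}
(i) In $\Om\cap B_{1/200}(w)$ the function $G(z,\cdot)$ is harmonic, vanishes on $\pa\Om$, and is at most $Ce^{-\pi|x-t|}$ by \eqref{eqn:strip}. This set lies in a half-disc cut off by the tangent line at $w$. By the maximum principle, $G(z,\cdot)$ is at most $Ce^{-\pi|x-t|}$ times the harmonic measure of the semicircle in that half-disc. Taking the normal derivative at $w$ gives the bound on $P$. The bound on $p_\pm$ follows since $g\leq\frac12$.

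(ii) The convex set $\Om\cap B_{2A}(z')$ lies between concentric discs of radii $\frac16$ and $2A$. It is thus a Lipschitz domain with constants depending only on $A$, and $\Gamma$ contains a boundary ball of radius $c(A)$. The standard lower bound for the harmonic measure of a boundary ball, a Harnack chain, and monotonicity in the domain give $\omega^{z'}(\Gamma)\geq c(A)$.

On $\pa B_{1/12}(z')$ we have $G(z',\cdot)\leq C$ by \eqref{eqn:strip}, and $v\geq c$ by comparison with $B_{1/6}(z')$. If $|z-z'|\geq1$, the Harnack inequality also gives $G(z,\cdot)\geq cG(z,z')$ there. Since $v$ and $G(z,\cdot)$ are superharmonic, it follows that in $\Om\setminus B_{1/12}(z')$,
\begin{align*}
v\geq cG(z',\cdot),\qquad G(z,\cdot)\geq cG(z,z')G(z',\cdot).
\end{align*}
Taking normal derivatives gives $g\geq cP(z',\cdot)$ and $P(z,\cdot)\geq cG(z,z')P(z',\cdot)$. By convexity the length of $\Gamma$ is at most $2\pi A$, so the Cauchy--Schwarz inequality gives
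\begin{align*}
\int_\Gamma g\ud\omega^z\geq cG(z,z')\int_\Gamma P(z',\cdot)^2\ud S\geq cG(z,z')\frac{\omega^{z'}(\Gamma)^2}{2\pi A}.
\end{align*}
\end{proof}

\begin{proof}{Theorem \ref{thm:approx}}
By \eqref{eqn:basic} we may assume that $E(x)\leq\frac14e^{-3\pi}$. Then \eqref{eqn:Lip} shows that $h>0$ on $[x-3,x+3]$. By concavity and \eqref{eqn:Lip} again,
\begin{align*}
|h'|\leq2e^{3\pi}E(x)\leq\tfrac12\qquad\text{on }[x-2,x+2].
\end{align*}
Let $z'=(x',y')\in\Om$ with $|x'-x|\leq1$. In \eqref{eqn:p} we use $|\nu_1|\leq|h'(t)|$ where $|t-x|\leq2$, and Lemma \ref{lem:kernel}(i) elsewhere. This gives $|\pa_xv(z')|\leq CE(x)$.

Let $r(y)=\min\{y-f_1(x),f_2(x)-y\}$. The bound just proved holds on the disc of radius $\frac12r(y)$ about $(x,y)$, which lies in $\Om$. Since $\pa_xv$ is harmonic,
\begin{align*}
|\pa_y^2(v-v_1)(x,y)|=|\pa_x^2v(x,y)|\leq CE(x)/r(y).
\end{align*}
The function $(v-v_1)(x,\cdot)$ vanishes at both ends of $[f_1(x),f_2(x)]$, and the Green's function of this interval with pole $y$ is at most $r(y)$. Hence $|v-v_1|\leq CE(x)$ on the interval.
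\end{proof}

We next reverse the bound $p_+\leq CE_+$. The point is that $G$ decays at exactly the rate $\pi$ for as long as the boundary contributes to $E_+$.

\begin{prop}\label{prop:lower}
There is an absolute constant $\eps_0\in(0,1)$ with the following property. Suppose that
\begin{align}\label{eqn:hyp}
E(\xi)\leq\eps_0,\qquad1-h(\xi)\leq E_+(\xi)^{1/2},
\end{align}
and let $z=(\xi,y)$ with $\frac1{32}\leq y\leq\frac{31}{32}$. Then $B_{1/100}(z)\subset\Om$, $|h'|\leq1$ on $[\xi,\xi+1]$, and
\begin{align*}
I:=\int_{\pa\Om\cap\{t\geq\xi+1\}}g\,(\nu_1)_+\ud\omega^z\geq cE_+(\xi).
\end{align*}
\end{prop}

\begin{proof}{Proposition \ref{prop:lower}}
Translate so that $\xi=0$, and write $E_+(0)=e^{-\pi T}$. By \eqref{eqn:Lip} and \eqref{eqn:hyp},
\begin{align}\label{eqn:left}
1-h(t)\leq2\eps_0^{1/2}e^{\pi|t|}\qquad\text{for all }t.
\end{align}
For small $\eps_0$ this gives the first two assertions. For $0\leq t\leq T$ we have $1-h(t)\leq1-h(0)+\mu_+([0,t])\leq e^{-\pi T/2}+e^{\pi(t-T)}$. Since $h\geq0$, it follows that
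\begin{align}\label{eqn:right}
1-h(t)\leq2e^{t-T}\qquad\text{for all }t\geq0.
\end{align}
Let $J=\lfloor T-C_0\rfloor$, where $C_0\geq10$ is an absolute constant to be chosen, and let $z_k=(k,\frac12)$ for integers $1\leq k\leq J$. By \eqref{eqn:right} and concavity, $B_{1/6}(z_k)\subset\Om$ and $|h'|\leq1$ on $[1,J+1]$.

We first bound $G(z,z_k)$ from below. At a boundary point $w=(t,y')$ we have $\sin\pi y'\leq\pi(1-h(t))$. Also, the part of $\pa\Om$ over any unit interval has length at most $4$. So \eqref{eqn:strip}, Lemma \ref{lem:kernel}(i), \eqref{eqn:left} and \eqref{eqn:right} give
\begin{align*}
G_0(z,z_k)-G(z,z_k)&=\int_{\pa\Om}G_0(z,w)P(z_k,w)\ud S(w)\\
&\leq C\int_{\pa\Om}e^{-\pi|t|-\pi|t-k|}(1-h(t))\ud S\leq Ce^{-\pi k}\big(\eps_0^{1/2}+e^{k-T}\big).
\end{align*}
On the other hand, $G_0(z,z_k)\geq ce^{-\pi k}$. We fix $C_0$ large and then $\eps_0$ small, so that $J\geq1$ and
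\begin{align}\label{eqn:Glower}
G(z,z_k)\geq ce^{-\pi k}\qquad\text{for }1\leq k\leq J.
\end{align}

Suppose first that at least half of the integral $E_+(0)$ comes from $t\leq J$. If $1\leq k\leq J$ and $q(k)>0$, then one of $f_1'(k)$ and $-f_2'(k)$ is at least $\frac12q(k)$. By convexity, $\nu_1\geq\frac14q(k)$ on the corresponding boundary arc over $[k,k+1]$. Lemma \ref{lem:kernel}(ii) with $z'=z_k$, \eqref{eqn:Glower}, and the monotonicity of $q$ give
\begin{align*}
I\geq c\sum_{k=1}^Je^{-\pi k}q(k)\geq c\int_{-\infty}^Je^{-\pi|t|}q(t)\ud t\geq cE_+(0).
\end{align*}

Suppose instead that at least half of $E_+(0)$ comes from $t>J$. As $\mu_+$ has mass $1$, the range $t>T+1$ contributes at most $e^{-\pi}E_+(0)\leq\frac14E_+(0)$. Let $\Sigma$ be the part of $\pa\Om$ over $[J,T+1]$. Then
\begin{align*}
\int_\Sigma(\nu_1)_+\ud S=\mu_+([J,T+1])\geq\tfrac14e^{-\pi(T-J)}\geq c.
\end{align*}
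The length of $\Sigma$ is at most $C$, and $\nu_1$ is monotone along each of the graphs of $f_1$ and $f_2$. So $\Sigma$ contains an arc of length at least $c$ on which $\nu_1\geq c$. This arc lies in $B_C(z_J)$. Lemma \ref{lem:kernel}(ii) and \eqref{eqn:Glower} now give $I\geq ce^{-\pi J}\geq cE_+(0)$.
\end{proof}

\section{The location and shape of the maximum in a planar domain}\label{sec:plane}

We now prove \eqref{eqn:goal}. To pass from first to second derivatives, we use the principle that a harmonic function whose boundary values have few sign changes cannot be very flat. Steinerberger \cite{St1} proves \eqref{eqn:St} by applying this principle to the difference of two torsion functions. We apply a weighted form of it to $\pa_ev$, whose two boundary sign changes also underlie the non-degeneracy argument of Cabr\'e and Chanillo \cite{CC}.

Let $\Phi$ be a conformal map of $\Om$ onto the unit disc with $\Phi(z^*)=0$. It carries $\omega$ to normalised arc length on the circle. For a unit vector $e$, let $w_1$, $w_2$ be the two boundary points at which $e\cdot\nu=0$, and set
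\begin{align*}
\ell_e(w)=|\Phi(w)-\Phi(w_1)|\,|\Phi(w)-\Phi(w_2)|.
\end{align*}

\begin{lem}\label{lem:sign}
For every unit vector $e$,
\begin{align*}
\int_{\pa\Om}g\,|e\cdot\nu|\,\ell_e\ud\omega\leq2|\nabla\pa_ev(z^*)|.
\end{align*}
\end{lem}

\begin{proof}{Lemma \ref{lem:sign}}
Let $\theta$, $\theta_1$, $\theta_2$ be the arguments of $\Phi(w)$, $\Phi(w_1)$, $\Phi(w_2)$. Then $\ell_e=|\psi(\theta)|$, where
\begin{align*}
\psi(\theta)=2\cos\left(\theta-\tfrac{\theta_1+\theta_2}2\right)-2\cos\tfrac{\theta_1-\theta_2}2.
\end{align*}
The function $U=(\pa_ev)\circ\Phi^{-1}$ is harmonic, with $U(0)=0$. On the circle, both $U$ and $\psi$ change sign exactly at $\theta_1$ and $\theta_2$, so their product has one sign. Since $U$ has mean zero, the integral in the lemma equals
\begin{align*}
\left|\frac1{2\pi}\int_0^{2\pi}U\psi\ud\theta\right|=\left|\frac1\pi\int_0^{2\pi}U\cos\left(\theta-\tfrac{\theta_1+\theta_2}2\right)\ud\theta\right|\leq|\nabla U(0)|.
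\end{align*}
Finally, $|(\Phi^{-1})'(0)|\leq4d\leq2$ by the Koebe quarter theorem.
\end{proof}

\begin{proof}{Theorem \ref{thm:plane}}
We must prove \eqref{eqn:goal}. In Steps 1--3 we assume that $\delta\leq\delta_0$, where $\delta_0$ is an absolute constant fixed in Step 1.

\medskip\noindent\emph{Step 1: the position of $x^*$.} Let $x_0$ be as in Lemma \ref{lem:E}(iii), and let $L\geq1$. For $|\xi-x_0|\leq L$, that lemma and \eqref{eqn:Lip} give
\begin{align*}
ce^{-\pi L}\delta\leq E_\pm(\xi)\leq Ce^{\pi L}\delta,\qquad1-h(\xi)\leq C\delta\log(4/\delta)+Ce^{\pi L}\delta.
\end{align*}
If $\delta_0$ is small enough in terms of $L$, then \eqref{eqn:hyp} holds for all these $\xi$, and it also holds with $E_-$ in place of $E_+$. Proposition \ref{prop:lower}, its reflection, and Lemma \ref{lem:kernel}(i) therefore give
\begin{align*}
p_\pm(\xi,y^*)\asymp E_\pm(\xi)\qquad\text{for }|\xi-x_0|\leq L,
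\end{align*}
with constants independent of $L$. By Lemma \ref{lem:E}(ii), $R(x_0+L)\geq ce^{\pi L}$ and $R(x_0-L)\leq Ce^{-\pi L}$. In view of \eqref{eqn:p}, we can fix an absolute constant $L$, and then $\delta_0$, so that
\begin{align*}
\pa_xv(x_0-L,y^*)>0>\pa_xv(x_0+L,y^*).
\end{align*}
The function $v(\cdot,y^*)^{1/2}$ is concave with its maximum at $x^*$, so $|x^*-x_0|<L$. In particular $E_+(x^*)\asymp E_-(x^*)\asymp\delta$, which is the first part of \eqref{eqn:goal}. Also, Proposition \ref{prop:lower} and its reflection apply at $z^*$. After a reflection, we may assume that $x^*\geq\bar x$.

\medskip\noindent\emph{Step 2: $|\nabla\pa_xv(z^*)|\asymp\delta$.} The functions $p_\pm$ are positive and harmonic in $B_{1/6}(z^*)$. Hence
\begin{align*}
|\nabla\pa_xv(z^*)|\leq C\big(p_+(z^*)+p_-(z^*)\big)\leq C\delta.
\end{align*}
For the lower bound, let $\Gamma_1$ and $\Gamma_2$ be the graphs of $f_1$ and $f_2$ over $[x^*,x^*+1]$. By Lemma \ref{lem:kernel}(ii), $\omega(\Gamma_j)\geq c$ for $j=1,2$. For $e=(1,0)$, the points $w_1$, $w_2$ are $(\bar x,0)$ and $(\bar x,1)$. If $w\in\pa\Om$ has $t\geq x^*+1$, then every boundary arc joining $w$ to $w_1$ or to $w_2$ contains $\Gamma_1$ or $\Gamma_2$. Thus $\ell_e(w)\geq c$. Lemma \ref{lem:sign} and Proposition \ref{prop:lower} now give $|\nabla\pa_xv(z^*)|\geq cE_+(x^*)\geq c\delta$.

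\medskip\noindent\emph{Step 3: the eigenvalues.} Let $0<\lambda\leq\Lambda$ be the eigenvalues of $-D^2v(z^*)$. Their sum is $1$, so $\frac12\leq\Lambda\leq1$. Let $\tau=(\tau_1,\tau_2)$ be a unit eigenvector for $\lambda$ with $\tau_1\geq0$. Since $|\nabla\pa_xv(z^*)|^2=\lambda^2\tau_1^2+\Lambda^2\tau_2^2$, Step 2 shows that
\begin{align}\label{eqn:sum}
\lambda+|\tau_2|\asymp\delta.
\end{align}
We claim that $|\tau_2|\leq C\lambda$. We have $\nu_1\geq0$ on $\Gamma_1\cup\Gamma_2$, with $\nu_2\leq-\frac12$ on $\Gamma_1$ and $\nu_2\geq\frac12$ on $\Gamma_2$. So $\tau\cdot\nu\geq\frac12|\tau_2|$ on one of these arcs, which we call $\Gamma$. Using Lemma \ref{lem:sign} with $e=\tau$, the bound $g\geq cP(z^*,\cdot)$, and the Cauchy--Schwarz inequality, we find
\begin{align*}
\lambda=|\nabla\pa_\tau v(z^*)|\geq c|\tau_2|\int_\Gamma\ell_\tau P(z^*,\cdot)^2\ud S\geq c|\tau_2|\left(\int_\Gamma\ell_\tau^{1/2}\ud\omega\right)^2.
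\end{align*}
By the definition of $\ell_\tau$, we have $\omega(\{\ell_\tau\leq\eta^2\})\leq C\eta$ for every $\eta>0$. As $\omega(\Gamma)\geq c$, the last integral is at least $c$. This proves the claim.

By \eqref{eqn:sum}, it follows that $\lambda\asymp\delta$ and $|\tau_2|\leq C\delta$. Let $\tau^\perp=(-\tau_2,\tau_1)$. For any unit vector $e$ we have $|e\cdot\tau^\perp-e_2|\leq2|\tau_2|\leq C\delta$, and so
\begin{align*}
-\pa_e^2v(z^*)=\lambda(e\cdot\tau)^2+\Lambda(e\cdot\tau^\perp)^2\asymp\delta+(e\cdot\tau^\perp)^2\asymp\delta+e_2^2.
\end{align*}
This is the second part of \eqref{eqn:goal}.

\medskip\noindent\emph{Step 4: the case $\delta>\delta_0$.} Since $\delta(b-a)\leq\int_\R E=4/\pi$, the diameter of $\Om$ is at most $C$. Hence $E_\pm(x^*)\asymp1$, and \eqref{eqn:St} shows that both eigenvalues of $-D^2v(z^*)$ lie in $[c,1]$. As $\delta_0<\delta\leq2$, \eqref{eqn:goal} holds in this case too.
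\end{proof}

\end{document}
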